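\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\LDL{\textsc{Lattice-Dual}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\title{On Dualization over Modular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite lattice $L$, described by its poset of irreducible elements, and two antichains $\cA,\cB\subseteq L$ with no member of $\cA$ below a member of $\cB$, the dualization problem asks whether every element of $L$ lies above a member of $\cA$ or below a member of $\cB$. The problem is coNP-complete in general and quasi-polynomial for distributive lattices. We solve it for all modular lattices in time $N^{O(\log N)}$, where $N$ is the input size. This settles a question of Babin and Kuznetsov (2017). The same method gives quasi-polynomial algorithms for geometric lattices and for convex geometries of bounded Carath\'eodory number. A second method gives time $2^{N^{o(1)}}$ in every finitely generated variety of lattices. In contrast, the problem is coNP-complete for semimodular lattices and for semidistributive lattices. As an application, the minimal infrequent closed sets of a database that satisfies a modular implication base can be listed in incremental quasi-polynomial time.
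\end{abstract}

\section{Introduction}\label{intro}

Let $L$ be a finite lattice with least element $0$ and greatest element $1$, and write $x\lessdot y$ if $y$ covers $x$. An element is \emph{join-irreducible} if it has exactly one lower cover, and \emph{meet-irreducible} if it has exactly one upper cover. These elements form the sets $J$ and $M$, respectively. The poset $J\cup M$ determines $L$, which may be exponentially larger. When this poset is the input, we say that $L$ is \emph{given by its irreducibles}, and we encode an element by the set of join-irreducibles below it. Alternatively, $L$ may be the lattice $\cC(\Sigma)$ of closed sets of an \emph{implication base} $\Sigma$, that is, of a list of rules $X\to e$ on a finite ground set $P$. In either case $n$ denotes the size of the description, and joins, meets and comparisons take $\poly(n)$ time.

Let $\cA,\cB\subseteq L$ be antichains such that
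\begin{align}\label{cond}
a\not\le b\quad\text{for all }a\in\cA\text{ and }b\in\cB.
\end{align}
An element $x\in L$ is a \emph{witness} if $a\not\le x$ for all $a\in\cA$ and $x\not\le b$ for all $b\in\cB$. The pair $(\cA,\cB)$ is \emph{dual} if there is no witness. Our subject is the following problem.
\begin{itemize}
\item[] \LDL$(L,\cA,\cB)$: Given $L$ and antichains $\cA,\cB$ satisfying~\eqref{cond}, output a witness or report that the pair is dual.
\end{itemize}
Throughout, $m:=|\cA|$, $k:=|\cB|$, $N:=n+m+k$, and logarithms are binary. If $\cA$ or $\cB$ is empty, it suffices to test $x=1$ or $x=0$, so we assume $m,k\ge1$.

\medskip

For a Boolean lattice this is the hypergraph transversal problem, which \cite{FK96} solved in time $N^{o(\log N)}$. That case is now well understood. \cite{EGR26} gave an $N^{O(\sqrt{\log N/\log\log N})}$ algorithm, and by \cite{KKW26} the order of this exponent is optimal under the Exponential Time Hypothesis (ETH). For arbitrary lattices, \cite{BK17} proved that testing duality is coNP-complete. It remains so for implication bases with premises of size two \citep{DN20}.

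Babin and Kuznetsov asked what happens in between. They asked whether distributive lattices admit a quasi-polynomial algorithm, and what the complexity is for other important classes given by their irreducibles, naming modular lattices. \cite{E22} answered the first question with an $(m+k)^{o(\log(m+k))}\poly(n)$ algorithm. Beyond the distributive case, quasi-polynomial bounds are known for products of lattices of small width \citep{E09}, for bases of bounded independent-width \citep{DN20}, and for atomistic modular lattices when $\cA$ is generated by pairs \citep{NV21}. To our knowledge, no subexponential algorithm was known for modular lattices in general. Our main result answers the second question.

\begin{theorem}\label{t-main}
If $L$ is modular, and is given by its irreducibles or by an implication base, then \LDL$(L,\cA,\cB)$ can be solved in time $N^{O(1+\log\min\{m,k\})}$ and polynomial space.
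\end{theorem}

Boolean lattices are modular, so under ETH this cannot be improved to polynomial time. We do not determine the best exponent, which lies between $\sqrt{\log N/\log\log N}$ and $\log N$.

The next three theorems treat the other standard generalizations of distributivity. The classes are defined in Section~\ref{lattices}.

\begin{theorem}\label{t-more}
\LDL$(L,\cA,\cB)$ can be solved
\begin{itemize}
\item[(i)] in time $N^{O(\log^2N)}$, if $L$ is a geometric lattice given by its irreducibles;
\item[(ii)] in time $N^{O(d\log N)}$, if $L$ is a convex geometry given by an implication base, together with a bound $d\ge1$ on its Carath\'eodory number.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t-two}
If $L$ is given by its irreducibles, together with a bound $d\ge1$ on both its Carath\'eodory number and its dual Carath\'eodory number, then \LDL$(L,\cA,\cB)$ can be solved in time $2^{d\cdot 2^{O(\sqrt{\log N})}}$.
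\end{theorem}

\begin{theorem}\label{t-hard}
For lattices given by their irreducibles, testing duality is coNP-complete in each of the following classes:
\begin{itemize}
\item[(i)] convex geometries of dual Carath\'eodory number at most three;
\item[(ii)] semimodular lattices of Carath\'eodory number at most three;
\item[(iii)] semidistributive lattices.
\end{itemize}
\end{theorem}

Thus the two main classes of semimodular lattices, modular and geometric, are tractable, while semimodular lattices as a whole are not. Parts (i) and (ii) also show that Theorem~\ref{t-more}(ii) needs both of its hypotheses, and that Theorem~\ref{t-two} needs both of its bounds.

The algorithm behind Theorems~\ref{t-main} and~\ref{t-more} compares a minimal witness with a majority element of $\cA$, and halves $\cA$ whenever the two differ. For Boolean lattices this plan is due to \cite{BM09}, and it is related to \cite{E08}. Those arguments, like the one in \cite{E22}, use the fact that the elements not above a given join-irreducible have a greatest member. This holds only in distributive lattices. We replace it by a separation property, which is established in Section~\ref{decomp} and turned into an algorithm in Section~\ref{alg}. Theorems~\ref{t-two} and~\ref{t-hard} are proved in Sections~\ref{two} and~\ref{hard}. Section~\ref{impl} contains the application to closed sets in a database.

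\section{Modular lattices and related classes}\label{lattices}

We refer to \cite{G11} for the standard facts in this section. In any finite lattice, $x\not\le y$ implies that there are $j\in J$ and $p\in M$ with
\begin{align}\label{sep}
j\le x,\quad j\not\le y\qquad\text{and}\qquad y\le p,\quad x\not\le p.
\end{align}
In particular, every element is the join of the members of $J$ below it and the meet of the members of $M$ above it.

A lattice is \emph{modular} if $c\le z$ implies $(c\vee x)\wedge z=c\vee(x\wedge z)$. In that case the intervals $[x\wedge y,x]$ and $[y,x\vee y]$ are isomorphic for all $x,y$. Moreover, $|J|=|M|$ in every finite modular lattice \citep{D54}. A lattice is \emph{semimodular} if $x\wedge y\lessdot x$ implies $y\lessdot x\vee y$. Modular lattices are semimodular. So are \emph{geometric} lattices, the lattices of flats of simple matroids, where $J$ consists of the points and $M$ of the hyperplanes. A lattice is \emph{semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and the same holds with $\wedge$ and $\vee$ exchanged.

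Consider a closure system on $P$ with closure operator $\cl$. It is a \emph{convex geometry} if $\emptyset$ is closed and, for all closed sets $X\subsetneq Y$, some $e\in Y\setminus X$ makes $X\cup\{e\}$ closed \citep{EJ85}. Reversing the order of a convex geometry gives a semimodular lattice. The \emph{Carath\'eodory number} of a closure system is the least $d$ such that $e\in\cl(Y)$ always implies $e\in\cl(Y')$ for some $Y'\subseteq Y$ with $|Y'|\le d$. For example, a finite point set in $\mathbb R^s$, with closure given by convex hulls, is a convex geometry of Carath\'eodory number at most $s+1$. The Carath\'eodory number of a lattice is that of the closure $Y\mapsto\{j\in J: j\le\bigvee Y\}$ on $J$. Its \emph{dual Carath\'eodory number} is the Carath\'eodory number of the reversed lattice.

\medskip

In the modular case, the irreducibles can be recovered from an implication base. We include a proof for completeness.

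\begin{proposition}[see \cite{W00}]\label{p-irr}
If $\cC(\Sigma)$ is modular, then $J$ and $M$ can be computed from $\Sigma$ in polynomial time.
\end{proposition}
\begin{proof}
The join-irreducibles are those sets $\cl(\{e\})$ that differ from the join of the smaller sets of this form. For $x\le s$, the upper covers of $x$ in $[0,s]$ are the minimal elements among the $x\vee j$ with $j\in J$, $j\le s$ and $j\not\le x$. We can therefore build a maximal chain $0=s_0\lessdot\dots\lessdot s_h=1$, and test membership in the set $M_i$ of meet-irreducibles of $[0,s_i]$. This interval is modular and its join-irreducibles belong to $J$, so $|M_i|\le|J|$.

Let $p\in M_{i+1}$ and $p\ne s_i$. If $p<s_i$, then $p\in M_i$. Otherwise $p\vee s_i=s_{i+1}$. Then $p':=p\wedge s_i$ is a lower cover of $p$, and $[p',s_i]$ is isomorphic to $[p,s_{i+1}]$. Hence $p'\in M_i$, and $p=p'\vee j$ for some $j\in J$. So $M_{i+1}$ is obtained from $M_i$ by testing polynomially many candidates, starting from $M_0=\emptyset$.
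\end{proof}

Here is a typical source of exponentially large modular lattices. Take vector spaces $V_1,\dots,V_r$ over a finite field, each listed element by element, and a collection of linear maps between them. Consider the tuples of subspaces $U_i\subseteq V_i$ such that every given map $V_i\to V_l$ sends $U_i$ into $U_l$. They form a modular lattice, which has an implication base of polynomial size with premises of size at most two. One-dimensional spaces already give all finite distributive lattices. Theorem~\ref{t-main} covers spaces of every dimension.

\section{Decomposition rules}\label{decomp}

Call $x\in L$ \emph{critical} if it is minimal among the elements that lie below no member of $\cB$. Every witness lies above a critical element, and that element is again a witness. It is therefore enough to look for critical witnesses.

We say that a family $\cW\subseteq L$ is \emph{separating} if, for every critical $x$ and every $p\in M$ with $x\not\le p$, there are $w\in\cW$ and $b\in\cB$ such that
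\begin{align}\label{separating}
x\le w\qquad\text{and}\qquad w\wedge p\le b.
\end{align}
The choice $w=x$ always satisfies~\eqref{separating} for some $b$. The point is to find a small separating family without knowing the critical elements.

Fix a non-empty subfamily $\cA'\subseteq\cA$. An element of $L$ is \emph{heavy} if it lies above more than half of the members of $\cA'$, and \emph{light} otherwise. Put
\[
\maj(\cA'):=\bigwedge\{p\in M:\ p\text{ is heavy}\}.
\]
The following rule holds in every lattice.

\begin{proposition}\label{p-rule}
Let $\cW$ be separating and let $x$ be critical. Then either $x=\maj(\cA')$, or $x\le w$ for some light $w\in\cW\cup M$.
\end{proposition}
\begin{proof}
Suppose that all members of $\cW\cup M$ above $x$ are heavy. We claim that every heavy $p\in M$ lies above $x$. If not, take $w$ and $b$ as in~\eqref{separating}. Both $w$ and $p$ are heavy, so some $a\in\cA'$ lies below both. Then $a\le w\wedge p\le b$, contrary to~\eqref{cond}. Hence the heavy members of $M$ are exactly the members of $M$ above $x$, and their meet is $x$.
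\end{proof}

It remains to construct separating families. The modular and geometric constructions begin in the same way. Let $L$ be semimodular, let $x$ be critical, and let $p\in M$ satisfy $x\not\le p$. Choose $x'$ with $x\wedge p\le x'\lessdot x$. Since $x$ is critical, there is a $b\in\cB$ with $x'\le b$, while $x\not\le b$. Thus $x\wedge b=x'$, and semimodularity shows that $u:=b\vee x$ covers $b$. Taking $j\in J$ with $j\le x$ and $j\not\le b$, we obtain
\begin{align}\label{setup}
x\wedge p\ \le\ x'=x\wedge b\ \lessdot\ x\qquad\text{and}\qquad b\ \lessdot\ u=b\vee x=b\vee j.
\end{align}
So $u$ is an upper bound on $x$ that comes from a list of at most $kn$ elements. However, $u\wedge p\le b$ may fail. This happens, for instance, when $x$, $b$ and $p$ are the three lines of a two-dimensional space over $\mathbb F_2$. In a modular lattice, one further meet-irreducible always repairs the failure. The argument is a variant of a familiar decomposition property of irreducibles in modular lattices; see \cite{FH81}.

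\begin{proposition}\label{p-mod}
If $L$ is modular, then the family
\[
\cW:=\{(b\vee j)\wedge r:\ b\in\cB,\ j\in J,\ r\in M\cup\{1\}\}
\]
is separating.
\end{proposition}
\begin{proof}
Take $b$ and $u$ as in~\eqref{setup}, and let $p':=u\wedge p$. If $p'\le b$, then $w:=u$ satisfies~\eqref{separating}.

Otherwise $p'\vee b=u$, so by modularity $c:=p'\wedge b$ is a lower cover of $p'$. Since $x\wedge p'\le x\wedge p\le b$, we have $x\wedge p'\le c$. The modular law now gives
\[
(c\vee x)\wedge p'=c\vee(x\wedge p')=c,
\]
and so $p'\not\le c\vee x$. By~\eqref{sep} there is an $r\in M$ with $c\vee x\le r$ and $p'\not\le r$. Then $c\le r\wedge p'<p'$, which forces $r\wedge p'=c$. The element $w:=u\wedge r$ belongs to $\cW$, lies above $x$, and satisfies $w\wedge p=r\wedge p'=c\le b$.
\end{proof}

In a geometric lattice we allow several hyperplanes in place of $r$. If many were needed, the matroid would have exponentially many hyperplanes.

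\begin{proposition}\label{p-geo}
If $L$ is geometric, then the family
\[
\cW:=\{(b\vee j)\wedge r_1\wedge\dots\wedge r_s:\ b\in\cB,\ j\in J,\ 0\le s\le\log|M|,\ r_1,\dots,r_s\in M\}
\]
is separating.
\end{proposition}
\begin{proof}
We view flats as sets of points and write $\rk$ for the rank. Take $x'$, $b$, $j$ and $u$ as in~\eqref{setup}, so that $x=x'\vee j$. Choose a maximal flat $c$ such that
\[
x'\subseteq c\subseteq b\qquad\text{and}\qquad c\vee j\subseteq x\cup b.
\]
Such a flat exists, since $x'$ qualifies. Let $w:=c\vee j$. Then $x\subseteq w\subseteq u$ and $c\lessdot w$, and hence $w\cap b=c$. Also $w\cap p\subseteq(x\cap p)\cup b\subseteq b$, so $w$ satisfies~\eqref{separating}.

Put $t:=\rk(b)-\rk(c)=\rk(u)-\rk(w)$. Any flat that properly contains $w$ can be cut by a hyperplane containing $w$, and this lowers its rank. So $w$ is the intersection of $u$ with at most $t$ hyperplanes. It remains to prove that $2^t\le|M|$.

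Choose points $q_1,\dots,q_t\in b\setminus c$ with $c\vee q_1\vee\dots\vee q_t=b$. The flat $w\vee q_i$ has rank $\rk(c)+2$. By the maximality of $c$, it contains a point $q_i'\notin x\cup b$. This point lies neither in $w$ nor in $c\vee q_i$. Comparing ranks gives
\begin{align}\label{line}
w\vee q_i=w\vee q_i'=c\vee q_i\vee q_i'.
\end{align}
For $I\subseteq\{1,\dots,t\}$ let
\[
h_I:=c\vee\bigvee_{i\in I}q_i'\vee\bigvee_{i\notin I}q_i.
\]
Then $\rk(h_I)\le\rk(c)+t=\rk(u)-1$. On the other hand, \eqref{line} gives $h_I\vee j=h_I\vee w=b\vee w=u$. Hence $h_I\lessdot u$ and $j\notin h_I$. If $h_I=h_{I'}$ with $I\ne I'$, then this flat contains both $q_i$ and $q_i'$ for some $i$. By~\eqref{line} it contains $j$, a contradiction. So $u$ has at least $2^t$ lower covers. By~\eqref{sep}, each of them equals $u\wedge r$ for some $r\in M$, and therefore $2^t\le|M|$.
\end{proof}

For convex geometries we work in the reversed lattice, where $\cA$ and $\cB$ exchange roles, as do $J$ and $M$.

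\begin{proposition}\label{p-cg}
If $L$ is a convex geometry on $P$ with Carath\'eodory number at most $d$, then the family
\[
\cW:=\{\cl((a\setminus\{e\})\cup D):\ a\in\cA,\ e\in a,\ D\subseteq P,\ |D|\le d\}
\]
is separating in the reversed lattice.
\end{proposition}
\begin{proof}
Every join-irreducible has the form $\cl(\{f\})$. So let $X$ be a maximal closed set containing no member of $\cA$, and let $f\notin X$. We need $W\in\cW$ and $a\in\cA$ with $W\subseteq X$ and $a\subseteq\cl(W\cup\{f\})$.

Choose $e\in\cl(X\cup\{f\})\setminus X$ such that $X\cup\{e\}$ is closed. By the maximality of $X$, this set contains some $a\in\cA$, and necessarily $e\in a$. There is a set $D\subseteq X$ with $|D|\le d$ and $e\in\cl(D\cup\{f\})$. Then $W:=\cl((a\setminus\{e\})\cup D)$ has both required properties.
\end{proof}

\section{A quasi-polynomial algorithm}\label{alg}

Algorithm~\ref{a1} applies Proposition~\ref{p-rule} recursively. Its argument $z$ is a guessed upper bound on a critical witness, and the first call has $z=1$. If that call ends without output, the pair is reported to be dual. The lattice, the two antichains and the family $\cW$ stay fixed throughout.

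\begin{algorithm}[htb]
\caption{\textsc{Search}$(z)$}\label{a1}
\begin{algorithmic}[1]
\Require An element $z\in L$; the set $M$ and a separating family $\cW$ are available
\State $\cA':=\{a\in\cA:\ a\le z\}$
\If{$\cA'=\emptyset$}
  \State if $z$ is a witness, output it and halt; otherwise return\label{s-empty}
\EndIf
\State if $\maj(\cA')$ is a witness, output it and halt\label{s-maj}
\For{each $w\in\cW\cup M$ that is light with respect to $\cA'$}
  \State \textsc{Search}$(z\wedge w)$\label{s-rec}
\EndFor
\end{algorithmic}
\end{algorithm}

\noindent{\bf Correctness.} Only witnesses are output. Conversely, let $x$ be a critical witness. We show by induction on $|\cA'|$ that every call with $x\le z$ produces an output. If $\cA'=\emptyset$, then $z$ lies above no member of $\cA$. It lies below no member of $\cB$, because $x\le z$. So step~\ref{s-empty} succeeds. If $\cA'\ne\emptyset$, then by Proposition~\ref{p-rule} either $x=\maj(\cA')$ and step~\ref{s-maj} succeeds, or $x\le z\wedge w$ for one of the calls in step~\ref{s-rec}. At most $|\cA'|/2$ members of $\cA$ lie below $z\wedge w$, so the induction hypothesis applies to that call.

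\medskip

\noindent{\bf Analysis of running time.} Let $\omega:=|\cW\cup M|$, and let $T(v)$ be the largest number of calls generated by a call with $|\cA'|\le v$, including the call itself. Then
\[
T(0)=1\qquad\text{and}\qquad T(v)\le1+\omega\,T(\lfloor v/2\rfloor),
\]
so $T(m)\le(\omega+1)^{1+\log m}$. Apart from its recursive calls, each call takes $\omega\cdot\poly(N)$ time. The recursion has depth at most $1+\log m$.

\smallskip

\noindent\emph{Modular lattices.} By Proposition~\ref{p-irr} we may assume that $J$ and $M$ are known. Proposition~\ref{p-mod} gives $\omega=O(kn^2)$, and hence time $N^{O(1+\log m)}$ and polynomial space. Reversing the order preserves modularity and exchanges $m$ with $k$. This proves Theorem~\ref{t-main}.

\smallskip

\noindent\emph{Geometric lattices.} Proposition~\ref{p-geo} gives $\omega\le k\,n^{O(\log n)}$, which proves Theorem~\ref{t-more}(i).

\smallskip

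\noindent\emph{Convex geometries.} We run the algorithm on the reversed lattice. It then needs $J$ but not $M$, and $J$ is found among the closures of singletons. Proposition~\ref{p-cg} gives $\omega\le m\,n^{O(d)}$, which proves Theorem~\ref{t-more}(ii).\qed

\section{Lattices with small Carath\'eodory numbers}\label{two}

The algorithm of \cite{FK96} rests on the fact that a dual pair in a Boolean lattice has a frequent element. \cite{BK17} extended this to distributive lattices, with a frequency that depends on the poset. We prove Theorem~\ref{t-two} through a statement of this kind that holds in every lattice. Set
\[
R:=\lceil\sqrt{\log N}\,\rceil,\qquad K:=2^{3R},\qquad \epsilon:=2^{-4R-5}.
\]
For an interval $[\ell,h]$ of $L$, let $\cA':=\{a\in\cA:a\le h\}$ and $\cB':=\{b\in\cB:\ell\le b\}$.

\begin{proposition}\label{p-freq}
Let $\cA'$ and $\cB'$ be non-empty. Suppose that every $p\in M$ with $\ell\le p$ lies above all but at most $\epsilon|\cA'|$ members of $\cA'$. Suppose also that every $j\in J$ with $j\le h$ lies below all but at most $\epsilon|\cB'|$ members of $\cB'$. Then there are $a_1,\dots,a_K\in\cA'$, $b_1,\dots,b_K\in\cB'$ and a matrix $\sigma\in\{0,1\}^{K\times K}$ such that
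\begin{align}\label{sample}
x:=\ell\vee\bigvee_{s=1}^K x_s,\qquad\text{where}\quad x_s:=a_s\wedge\bigwedge_{t:\,\sigma(s,t)=0}b_t,
\end{align}
is a witness.
\end{proposition}
\begin{proof}
Choose all $a_s$, $b_t$ and $\sigma(s,t)$ independently and uniformly at random. Define also
\[
y:=h\wedge\bigwedge_{t=1}^K y_t,\qquad\text{where}\quad y_t:=b_t\vee\bigvee_{s:\,\sigma(s,t)=1}a_s.
\]
If $\sigma(s,t)=0$, then $x_s\le b_t\le y_t$. If $\sigma(s,t)=1$, then $x_s\le a_s\le y_t$. Since $\ell\le b_t$ and $a_s\le h$, it follows that $\ell\le x\le y\le h$. So it suffices to ensure that $a\not\le y$ for all $a\in\cA'$, and $x\not\le b$ for all $b\in\cB'$.

Fix $a\in\cA'$. By~\eqref{cond} and~\eqref{sep}, for each $b\in\cB'$ we can fix $p(b)\in M$ with $b\le p(b)$ and $a\not\le p(b)$. Let $S_t:=\{s:a_s\not\le p(b_t)\}$. As $\ell\le p(b_t)$, the hypothesis gives
\[
\Pr[\,|S_t|\ge R\text{ for some }t\,]\le K(K\epsilon)^R=2^{-R^2-2R}\le\frac1{4N}.
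\]
Now condition on a choice of the $a_s$ and $b_t$ for which all $|S_t|<R$. Column $t$ of $\sigma$ vanishes on $S_t$ with probability at least $2^{-R}$, and the columns are independent. The probability that this happens for no $t$ is at most $\exp(-K2^{-R})=\exp(-4^R)$. This is at most $1/(4N)$, because $4^R\ge R^2+2\ge\log(4N)$. If column $t$ does vanish on $S_t$, then $y\le y_t\le p(b_t)$, and so $a\not\le y$. Altogether, $\Pr[a\le y]\le1/(2N)$.

Reversing the order, and using the rows of $\sigma$ in place of its columns, we get $\Pr[x\le b]\le1/(2N)$ for each $b\in\cB'$. A union bound over at most $N$ events completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-two}]
Let $\delta:=\epsilon/d$. We describe a procedure on pairs $(\ell,h)$ that finds a witness whenever $[\ell,h]$ contains one. It starts with $(0,1)$, and it returns at once if $\ell\not\le h$. If $\cA'=\emptyset$ it suffices to test $h$, and if $\cB'=\emptyset$ it suffices to test $\ell$.

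Otherwise, call $p\in M$ \emph{useful} if more than $\delta|\cA'|$ members of $\cA'$ are not below $p$. Call $j\in J$ \emph{useful} if more than $\delta|\cB'|$ members of $\cB'$ are not above $j$. Recurse on $(\ell,h\wedge p)$ for every useful $p$, and on $(\ell\vee j,h)$ for every useful $j$. An element of $[\ell,h]$ that belongs to none of these intervals lies in $[\ell',h']$, where
\[
\ell':=\ell\vee\bigwedge\{p\in M\text{ not useful}\}\qquad\text{and}\qquad h':=h\wedge\bigvee\{j\in J\text{ not useful}\}.
\]
If $(\ell',h')\ne(\ell,h)$, recurse on $(\ell',h')$ as well.

Suppose instead that $(\ell',h')=(\ell,h)$. Then every $p\in M$ above $\ell$ lies above the meet of the non-useful members of $M$. By the bound on the dual Carath\'eodory number, it lies above the meet of at most $d$ of them. So at most $d\delta|\cA'|=\epsilon|\cA'|$ members of $\cA'$ are not below $p$. The same argument applies to every $j\in J$ below $h$. By Proposition~\ref{p-freq}, one of the at most $N^{2K}2^{K^2}$ elements of the form~\eqref{sample} is a witness. We find it by exhaustive search, in time $2^{2^{O(R)}}$, and halt.

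Each call makes at most $n$ recursive calls in which the product $|\cA'||\cB'|$ drops by a factor of $1-\delta$. It makes at most one other call, in which the interval shrinks and the product does not grow. Chains in $L$ have length at most $n$. So the number of calls $T(v)$ generated when $|\cA'||\cB'|\le v$ satisfies
\[
T(v)\le(n+1)\bigl(1+n\,T((1-\delta)v)\bigr),
\]
with $T(v)=1$ for $v<1$. Hence $T(mk)\le N^{O(\log N/\delta)}=2^{d\cdot2^{O(R)}}$.
\end{proof}

The \emph{variety} generated by a lattice $L_0$ consists of the lattices that satisfy all identities of $L_0$. It includes all sublattices of powers of $L_0$. The two-element lattice generates the variety of distributive lattices.

\begin{corollary}\label{c-var}
Fix a finite lattice $L_0$. For lattices in the variety generated by $L_0$, given by their irreducibles, \LDL\ can be solved in time $2^{N^{o(1)}}$. In particular, testing duality in this variety is not coNP-hard unless ETH fails.
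\end{corollary}
\begin{proof}
Choose $d\ge1$ with $|L_0|<2^{d+1}$. Among any $d+1$ elements of $L_0$, one lies below the join of the others, since otherwise their $2^{d+1}$ partial joins would be distinct. Hence $L_0$, and so every $L$ in its variety, satisfies the identity of \cite{H72}:
\[
x\wedge\bigvee_{i=0}^dy_i=\bigvee_{i=0}^d\Bigl(x\wedge\bigvee_{l\ne i}y_l\Bigr).
\]
Suppose that $j\in J$ lies below a join of more than $d$ elements. Split them into $d+1$ non-empty groups with joins $y_0,\dots,y_d$, and put $x=j$. Since $j$ is join-irreducible, it equals one of the terms on the right, so one group can be dropped. Thus $L$ has Carath\'eodory number at most $d$. The same holds for the reversed lattice, and Theorem~\ref{t-two} applies.
\end{proof}

We do not know whether the bound in Corollary~\ref{c-var} can be made quasi-polynomial.

\section{Hardness for semimodular and semidistributive lattices}\label{hard}

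We now prove Theorem~\ref{t-hard}. The reductions follow the pattern of \cite{KSS00}, \cite{BK17} and \cite{DN20}; see also \cite{NV21}. What has to be checked here is that the lattice lies in the stated class and that its irreducibles can be listed.

A witness certifies non-duality, so the problem is in coNP. Let $\varphi$ be a CNF on the variables $v_1,\dots,v_r$ whose clauses are distinct sets of three literals. Let $\Lambda$ be the set of all literals, and let $\Lambda_i:=\{v_i,\neg v_i\}$. Call a set \emph{full} if it meets every $\Lambda_i$. Then $\varphi$ is satisfiable if and only if some full subset of $\Lambda$ contains no clause: the false literals of a satisfying assignment form such a set, and every such set contains the false literals of a satisfying assignment.

In both constructions below, the join-irreducibles are among the closures of singletons. We also give a polynomial list of closed sets such that every closed set is an intersection of listed sets. The meet-irreducibles are then the listed sets that are not intersections of larger listed sets.

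\medskip

\noindent\emph{Parts (i) and (ii).} Let $P$ consist of $\Lambda$ and one new element $z_c$ for each clause $c$. Declare $X\subseteq P$ closed if $z_c\in X$ whenever $X$ is full and $c\subseteq X$. Let $X\subsetneq Y$ be closed. If some $z_c$ lies in $Y\setminus X$, then $X\cup\{z_c\}$ is closed. Otherwise $X\cup\{e\}$ is closed for every $e\in Y\setminus X$. So this is a convex geometry.

If a closed set omits $z_c$, then it omits a literal of $c$ or misses some $\Lambda_i$. Hence every closed set is an intersection of closed sets of the forms
\[
P\setminus\{e\}\quad(e\in\Lambda),\qquad P\setminus\{z_c,e\}\quad(e\in c),\qquad P\setminus(\{z_c\}\cup\Lambda_i).
\]
Each of these omits at most three elements. If it contains an intersection of sets, then it contains the intersection of at most three of them. So the dual Carath\'eodory number is at most three.

Let $\cA$ consist of the sets $\{z_c\}$, and let $\cB$ consist of the sets $\Lambda\setminus\Lambda_i$. These are antichains of closed sets satisfying~\eqref{cond}. The witnesses are the closed full subsets of $\Lambda$, that is, the full subsets of $\Lambda$ containing no clause. This proves (i). Reversing the order proves (ii).

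\medskip

\noindent\emph{Part (iii).} Let $P$ consist of $\Lambda$ and the pairs $(c,i)$, where $c$ is a clause and $1\le i\le r$. We write $(c,0)\in X$ as shorthand for $c\subseteq X$. Declare $X$ closed if, for all $c$ and all $i\ge1$,
\begin{itemize}
\item[(a)] $(c,i)\in X$ implies $(c,i-1)\in X$;
\item[(b)] $(c,i-1)\in X$ and $X\cap\Lambda_i\ne\emptyset$ together imply $(c,i)\in X$.
\end{itemize}
For $S\subseteq\Lambda$, the largest closed set disjoint from $S$ is
\[
Q_S:=(\Lambda\setminus S)\cup\{(c,i):\ c\cap S=\emptyset,\ 1\le i\le r\}.
\]
Suppose that a closed set $X$ omits $(c,i)$. Then either $X$ omits a literal of $c$, or there is an $l\le i$ with $(c,l-1)\in X$ and $(c,l)\notin X$. In the second case $X$ misses $\Lambda_l$, by (b). Hence every closed set is an intersection of the closed sets $Q_{\{e\}}$ for $e\in\Lambda$ and the closed sets $Q_{\Lambda_l}\setminus\{(c,i):i\ge l\}$.

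To see that the lattice is semidistributive, start from the Boolean lattice $2^\Lambda$. Add the pairs $(c,i)$ one at a time, in order of increasing $i$, each with its rules (a) and (b). When $(c,i)$ is added, a closed set $X$ of the previous system has two closed extensions if $(c,i-1)\in X$ and $X\cap\Lambda_i=\emptyset$. Otherwise it has exactly one. If $c$ meets $\Lambda_i$, no set has two extensions and the lattice does not change. If not, the sets with two extensions form the interval from $c\cup\{(c,1),\dots,(c,i-1)\}$ to the trace of $Q_{\Lambda_i}$ on the previous ground set. The new lattice is then obtained by \emph{doubling} this interval, that is, by replacing it with its product with a two-element chain. Every lattice obtained from a finite Boolean lattice by successive doublings of intervals is semidistributive \citep{D79}.

Let $\cA$ consist of the sets $c\cup\{(c,1),\dots,(c,r)\}$, and let $\cB$ consist of the sets
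\[
B_l:=Q_{\Lambda_l}\setminus\{(c,i):\ c\text{ a clause},\ i\ge l\},\qquad l=1,\dots,r.
\]
These are antichains of closed sets, and~\eqref{cond} holds because no $B_l$ contains a pair $(c,r)$.

Let $X$ be a witness. Suppose that $X$ contains a clause, and let $i\ge0$ be the largest index such that $(c,i)\in X$ for some $c$. Since $X$ contains no member of $\cA$, rule (a) gives $i<r$. By (b), $X$ misses $\Lambda_{i+1}$. Hence $X\subseteq B_{i+1}$, a contradiction. So $X$ contains no clause, and $X\subseteq\Lambda$ by (a). As $X$ lies in no $B_l$, it is full. Conversely, a full subset of $\Lambda$ that contains no clause is closed and is a witness. So the pair is dual if and only if $\varphi$ is unsatisfiable.\qed

\section{Enumerating minimal infrequent closed sets in a modular implication base}\label{impl}

Let $\Sigma$ be an implication base on a set $P$ of attributes. Let $\cD$ be a database whose rows are subsets of $P$ that satisfy $\Sigma$. For $X\subseteq P$, let $\supp(X)$ be the set of rows containing $X$, with repeated rows counted separately. Given an integer $t$, call $X$ \emph{infrequent} if $|\supp(X)|\le t$, and \emph{frequent} otherwise.

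\cite{E22} showed that the minimal infrequent closed sets can be listed in incremental quasi-polynomial time if all premises of $\Sigma$ have size one. He also showed that, for premises of size two, they cannot be listed in output polynomial time unless P${}={}$NP. Our results make the problem tractable for two broad classes of bases with larger premises. We use the joint generation scheme of \cite{BGKM03}, together with the following form of the intersection lemma.

\begin{proposition}[\cite{BGKM04}]\label{p-int}
Let $\cS$ and $\cT$ be families of subsets of a finite set $U$, with $|\cS|\ge2$. Suppose that every member of $\cS$ is larger than every member of $\cT$, and that the intersection of any two distinct members of $\cS$ is contained in a member of $\cT$. Then $|\cS|\le|U|\,|\cT|$.
\end{proposition}

\begin{corollary}\label{c-inf}
Let $\cC(\Sigma)$ be modular, or a convex geometry whose Carath\'eodory number is bounded by a constant. Given a family $\cX$ of minimal infrequent closed sets, one can find another such set, or report that there is none, in time $\nu^{O(\log\nu)}$, where $\nu$ is the total size of $\Sigma$, $\cD$ and $\cX$.
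\end{corollary}
\begin{proof}
We maintain a family $\cY$, initially empty. Each member of $\cY$ is frequent, and is maximal among the closed sets that contain no member of $\cX$. Thus $(\cX,\cY)$ satisfies~\eqref{cond}. In each round we solve \LDL$(\cC(\Sigma),\cX,\cY)$, using Theorem~\ref{t-main} or Theorem~\ref{t-more}(ii).

If the pair is dual, then every infrequent closed set contains a member of $\cX$, so $\cX$ is complete. Otherwise, we greedily extend the witness to a maximal closed set $Y$ containing no member of $\cX$. Note that $Y\notin\cY$. If $Y$ is frequent, we add it to $\cY$ and start a new round. If $Y$ is infrequent, we pass to infrequent lower covers for as long as possible, and obtain a new minimal infrequent closed set. The lower covers of a closed set are among its intersections with members of $M$ in the modular case. In a convex geometry, they are obtained by deleting one element.

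It remains to bound the number of rounds. Let $Y,Y'\in\cY$ be distinct. By maximality, $\cl(Y\cup Y')$ contains some $X\in\cX$. Since the rows are closed,
\[
\supp(Y)\cap\supp(Y')=\supp(\cl(Y\cup Y'))\subseteq\supp(X).
\]
Also $|\supp(X)|\le t<|\supp(Y)|$, so in particular $\supp(Y)\ne\supp(Y')$. Applying Proposition~\ref{p-int} to the supports of the members of $\cY$ and of $\cX$ gives $|\cY|\le\max\{1,|\cD|\,|\cX|\}$. Hence there are polynomially many rounds, each on an instance of polynomial size.
\end{proof}

\end{document}
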